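# Pattern Localisation in the Heterogeneous Swift–Hohenberg Equation: the Maxwell Rule for Ground States

Claude

*Autonomous unpublished manuscript*

**Abstract.** Slow spatial heterogeneity can confine a Turing pattern to part of a domain. For the Swift–Hohenberg equation, the confinement region has been predicted by formal linear asymptotics in the supercritical case, and by a numerically motivated Maxwell rule in the subcritical case. We prove a nonlinear localisation theorem for global energy minimisers that holds for every dissipative nonlinearity. Pattern is present where the heterogeneity exceeds a single threshold $r_M\le 0$, and is exponentially small where it lies below. Subcritical bifurcations always give abrupt edges. Under a nondegeneracy condition on one periodic orbit, the edge lies asymptotically within half a wavelength of the Maxwell point. We verify this condition for $\nu u^3-u^5$ with $0<\nu\le2$. Finally, we show that local supercriticality does not in general confine pattern to the linearly unstable region, but that for $bu^2-u^3$ it does so up to the sharp value $b^2=27/38$.

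## 1. Introduction

Many natural patterns occupy only part of the medium that supports them. This can be intrinsic, as in homoclinic snaking [3, 4], or it can be imposed by a varying background. In the second case one would like to read off the patterned region from the homogeneous problem, with position acting as a parameter.

For reaction–diffusion systems, WKB methods show that the Turing conditions localise in this way [6, 10]. Krause, Klika, Villar-Sepúlveda, Champneys and Gaffney [11] extended that analysis to
$$u_t=r(x)u-(1+\varepsilon^2\partial_x^2)^2u+N(u),\qquad x\in[0,1],\qquad u_x=u_{xxx}=0\ \text{ at } x=0,1. \tag{1.1}$$
Their formal linear theory predicts pattern where $r>0$, in agreement with their supercritical simulations. For subcritical nonlinearities they proposed that the edge sits at a local Maxwell point, with mixed numerical support. They left open whether subcriticality always produces a sudden edge. The linear asymptotics were refined in [9], and the effect of heterogeneity on snaking was computed in [8]. We know of no proof that locates the edge of a finite-amplitude pattern in (1.1).

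Equation (1.1) is the gradient flow of
$$E_\varepsilon(u)=\int_0^1\tfrac12(u+\varepsilon^2u_{xx})^2-\tfrac12r(x)u^2-F(u)\,dx,\qquad F(u)=\int_0^uN .$$
We assume that $r$ is Lipschitz, $N$ is smooth, $N(0)=N'(0)=0$, and $F(u)/u^2\to-\infty$ as $|u|\to\infty$. A *ground state* is a global minimiser of $E_\varepsilon$ among $H^2$ functions with $u_x(0)=u_x(1)=0$. Ground states exist by the direct method, and they are steady states of (1.1). Our results concern all ground states, with no smallness assumption on their amplitude. They do not cover metastable states, whose fronts may be pinned [16].

Several ingredients have precedents.

- Periodic minimisers of homogeneous energies of this type, and the reflection and cut-and-paste arguments used to study them, are treated in [12–15]. Lemma 2.4 and the symmetry argument in Appendix A are versions of those ideas.
- The use of a frozen energy density in Theorem 2.3(b) is in the spirit of [1].
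- Layers between two *constant* states in inhomogeneous second-order equations are classical [2, 17].
- The number $27/38$ is well known as the *local* criticality threshold [4]. Global minimality of the uniform state under a mass constraint is characterised in [7] by a variational constant of the same form as in (4.1).

The paper is organised as follows. In Section 2 we identify the patterned region for every $N$ and show that edges are abrupt when $r_M<0$. In Section 3 we prove our main result, Theorem 3.1, which locates the edge to within half a wavelength. In Section 4 we relate $r_M$ to local criticality and treat the two standard families of nonlinearities, with the calculations in the appendices. Section 5 discusses what remains open.

## 2. Localisation of ground states

### 2.1. The Maxwell level

We use the fast variable $y=x/\varepsilon$, with primes denoting $d/dy$, and write
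$$L_s(v)=\tfrac12(v+v'')^2-\tfrac12sv^2-F(v),\qquad G_s(\xi)=\tfrac12(1-s)\xi^2-F(\xi).$$
A *cell* is a function $v\in H^2(0,\ell)$, of any length $\ell>0$, with $v'(0)=v'(\ell)=0$. A *lap* is a monotone cell. The energy of a cell is
$$J_s(v)=\int_0^\ell L_s(v)=\int_0^\ell\tfrac12v''^2-v'^2+G_s(v).$$
Define
$$e(s)=\inf_{\text{cells}}J_s(v)/\ell,\qquad r_M=\sup\{s:e(s)=0\}.$$

The function $e$ is finite, concave, nonincreasing and nonpositive. It vanishes for $s\le-2\sup F(u)/u^2$, and small multiples of $\cos y$ show that it is negative for $s>0$. Hence $-\infty<r_M\le0$, and $e$ is zero up to $r_M$ and strictly decreasing afterwards. The Maxwell value of [11] is computed along one solution branch, whereas $r_M$ optimises over profiles and wavelengths.

Every cell has $J_{r_M}\ge0$. A cell with $J_{r_M}=0$ is therefore a minimiser, so it solves
$$(1+\partial_y^2)^2v=r_Mv+N(v),\qquad v'''=0\text{ at both ends}. \tag{2.1}$$

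### 2.2. Comparison estimates

Write $U=(u,u',u'',u''')$. For an interval $I\subset[0,\ell]$, let $B(I)$ be the sum of $|U|^2$ over those endpoints of $I$ that are interior to $[0,\ell]$. Positive constants $c,C$ may change from line to line and never depend on $\varepsilon$ or $\ell$.

**Lemma 2.1.** *Let $u$ minimise $\int_0^\ell L_{r(y)}$ among cells of length $\ell\ge2$, with $r$ and $s$ uniformly bounded.*

1. *$|U|\le C$.*
2. *$|U(y)|\le e^{C|y-z|}|U(z)|$, and $|U(y)|^2\le C\int_Iu^2$ for every unit interval $I\ni y$.*
3. *If $|I|\ge2$, then*
$$\int_IL_r(u)\le CB(I),\qquad \int_IL_s(u)\ge e(s)(|I|+2)-CB(I). \tag{2.2}$$

*Proof.* Divide $[0,\ell]$ into blocks of length between 1 and 2. By the growth of $-F$ and interpolation, the energy of a block is at least $c\|u\|^2_{H^2(\text{block})}-C$. Call a block good if its energy is nonpositive. Good blocks exist because the total energy is nonpositive, and $u$ is bounded in $H^2$ on them.

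On a maximal run of other blocks, replace $u$ by zero, cutting off across the adjacent good blocks. Minimality shows that the run has energy at most $C$, and hence so does each of its blocks. The Euler–Lagrange equation now gives (1).

That equation has the form $u''''+2u''+q(y)u=0$ with $q$ bounded. Gronwall's inequality and interpolation give (2).

For the upper bound in (2.2), cut $u$ off to zero inside $I$ over a unit length at each interior endpoint. For the lower bound, extend $u|_I$ to a cell by cubics of unit length that end with zero value and slope. ∎

**Lemma 2.2.** *In the same setting, let $I_t=[y_0-t,y_0+t]\cap[0,\ell]$ and $t_0\ge2$. If $\delta\int_{I_t}u^2\le CB(I_t)$ for $2\le t\le t_0$, with $0<\delta\le C$, then $|U(y_0)|^2\le Ce^{-c\delta t_0}\int_{I_{t_0}}u^2$.*

*Proof.* Put $M(t)=\int_{I_t}u^2$. Lemma 2.1(2) gives $B(I_t)\le C(M(t)-M(t-1))$, so $M(t-1)\le(1-c\delta)M(t)$. Iterate, and apply Lemma 2.1(2) once more. ∎

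### 2.3. The patterned region

**Theorem 2.3.** *Every ground state has the following properties for $\varepsilon\le1/2$.*

*(a) If $r(x)=r_M-\delta$ with $\delta>0$, then $|U|\le C\varepsilon^{-1/2}e^{-c\delta^2/\varepsilon}$ at $x$.*

*(b) For any interval $I\subset[0,1]$, any $x\in I$ and $0<h\le1$, with $r=r(x)$,*
$$2\,\frac{e(r-h)-e(r)}h-\mathcal R\ \le\ \frac1{|I|}\int_Iu^2\,dx\ \le\ 2\,\frac{e(r)-e(r+h)}h+\mathcal R,\qquad \mathcal R=\frac Ch\Big(|I|+\frac\varepsilon{|I|}\Big).$$

Take $|I|=\sqrt\varepsilon$ in (b). The local mean square then stays bounded away from zero wherever $r(x)>r_M$. It converges to $-2e'(r(x))$ wherever this derivative exists. Together with (a), this identifies the patterned region as $\{r>r_M\}$, up to the level set $\{r=r_M\}$.

*Proof.* (a) We have $r\le r_M-\delta/2$ within a fast distance $t_0=c\delta/\varepsilon$ of the point. Since $e(r_M)=0$, (2.2) gives
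$$\frac\delta4\int_{I_t}u^2\le\int_{I_t}L_r(u)-L_{r_M}(u)\le CB(I_t).$$
Apply Lemma 2.2 with $\int_{I_{t_0}}u^2\le C/\varepsilon$. If $t_0<2$, use Lemma 2.1(1) instead.

(b) Let $I$ have fast length $\ell$, and put $r_0=r(x)$. The claim is trivial for $\ell<4$.

Choose a cell whose mean energy at $r_0$ is at most $e(r_0)+1/\ell$. After repeated reflection we may assume its length is at least 2. We may also replace it by a minimiser of the same length, so that Lemma 2.1(1) applies to it. Extend it to $\mathbb R$ by reflection. By averaging over translates, some interval of length $\ell$ carries energy at most $e(r_0)\ell+1$.

Splice this piece into $u$ across the first and last unit intervals of $I$. Since $|r-r_0|\le C\varepsilon\ell$ on $I$, minimality gives
$$\int_IL_{r_0}(u)\le e(r_0)\ell+C+C\varepsilon\ell^2 .$$
Subtract the bound $\int_IL_{r_0\pm h}(u)\ge e(r_0\pm h)\ell-C$ from (2.2), and use $L_{r_0}-L_{r_0\pm h}=\pm\frac12hu^2$. ∎

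### 2.4. Abrupt edges when $r_M<0$

Suppose $r_M<0$. Fix $\eta>0$ such that $|N(\xi)/\xi|\le|r_M|/4$ for $0<|\xi|\le\eta$. Then
$$L_s(v)\ge cv^2\quad\text{whenever }|v|\le\eta\text{ and }s\le r_M/2. \tag{2.3}$$

Small solutions must oscillate. Suppose that $r\le r_M/2$ and $|u|\le\eta$ on $[0,4\pi]$. Then a steady state satisfies $(1+\partial_y^2)^2u+qu=0$ with $q>0$. Test this against $\sin^4(y/4)$, using
$$(1+\partial_y^2)^2\sin^4(y/4)=\tfrac9{16}\sin^2(y/4)+\tfrac3{32}>0 .$$
It follows that $u$ changes sign unless $u\equiv0$. Thus a nonzero monotone solution spends a length at most $8\pi$ in $\{|u|\le\eta\}$.

If $u$ is monotone on $I$ and $U$ is bounded, then $\int_Iu'^2\le C$. Hence, provided $G_s\ge0$ and $G_s(\xi)\ge c$ for $|\xi|\ge\eta$,
$$\int_IL_s(u)\ge c(|I|-8\pi)-C. \tag{2.4}$$

**Lemma 2.4.** *If $r_M<0$, there is a nonzero lap with $J_{r_M}=0$.*

*Proof.* If $G_{r_M}$ has a nonzero root, take that constant. Otherwise the proviso for (2.4) holds for $s$ near $r_M$.

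Let $s_n\downarrow r_M$, and choose minimising cells of length at least 2 with $J_{s_n}<0$. They are nonconstant solutions of an autonomous equation, so they split into finitely many laps. One of these laps has negative energy. By (2.3) it reaches $|v|\ge\eta$. Its length exceeds $\pi/\sqrt2$ by Wirtinger's inequality for $v'$, and is bounded by (2.4). By Lemma 2.1(1), a subsequence of these laps converges in $C^2$ to the required lap. ∎

Let $m>0$ be the mean square of such a lap. Then $e(r_M+h)\le-mh/2$. Concavity and Theorem 2.3(b) give, for $|I|=\sqrt\varepsilon$, $x\in I$ and $r(x)>r_M$,
$$\frac1{|I|}\int_Iu^2\,dx\ge m-\frac{C\sqrt\varepsilon}{\min(1,r(x)-r_M)}. \tag{2.5}$$
From now on we also take $\eta^2<m/4$.

Call $x_0\in(0,1)$ a *Maxwell point* if $r$ is $C^2$ near $x_0$, $r(x_0)=r_M$ and $r_x(x_0)>0$. The case $r_x(x_0)<0$ follows by reflection. Fix $\Delta>0$ such that $r$ is $C^2$ with $r_x>0$ on $[x_0-3\Delta,x_0+3\Delta]\subset(0,1)$.

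**Corollary 2.5.** *Let $r_M<0$ and let $x_0$ be a Maxwell point. For small $\varepsilon$, every ground state has a point $x_*$ with $|x_*-x_0|\le C\sqrt{\varepsilon|\log\varepsilon|}$ such that*
$$|u(x_*)|=\eta,\qquad |u(x)|\le Ce^{-c(x_*-x)/\varepsilon}\quad\text{for }x_0-\Delta\le x\le x_*.$$

*Proof.* Let $x_*$ be the first point beyond $x_0-3\Delta$ at which $|u|=\eta$. Theorem 2.3(a) and (2.5) locate it. To its left, (2.2) and (2.3) give $c\int_Iu^2\le CB(I)\le C$, so Lemma 2.2 applies with $\delta=c$. ∎

## 3. Solution behaviour near a Maxwell point

We now assume $r_M<0$ and the following condition on the homogeneous problem.

**(M)** *Up to reflection, there is exactly one nonzero lap with $J_{r_M}=0$. Take it to be decreasing on $[0,T/2]$, and let $\gamma$ be its even $T$-periodic extension. Moreover,*
$$J_{r_M}(v)\ge c\|v-\gamma\|^2_{L^2(0,\ell)}$$
*for all laps $v$ for which $|\ell-T/2|+\|v-\gamma\|_{C^2[0,\ell]}$ is sufficiently small.*

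Write $m$ for the mean of $\gamma^2$. The physical wavelength of the pattern is $\varepsilon T$.

**Theorem 3.1.** *Assume $r_M<0$ and (M), and let $x_0$ be a Maxwell point. There is a constant $K$ such that, for small $\varepsilon$ and $n=\lceil K|\log\varepsilon|\rceil$, every ground state has the following properties.*

1. *$|u(x)|\le Ce^{-c(x_0-x)/\varepsilon}$ for $x_0-\Delta\le x\le x_0$.*
2. *It has successive maxima $X_0<\dots<X_n$ with $|X_0-x_0|\le C\varepsilon$ and*
$$|u(X_j+\varepsilon y)-\gamma(y)|\le C\big(e^{-cj}+\varepsilon|\log\varepsilon|\big),\qquad 0\le y\le T .$$
3. *Define the equal-mass edge $x_\varepsilon$ by $\int_{x_0-\Delta}^{X_n}u^2\,dx=m\,(X_n-x_\varepsilon)$. Then*
$$\boxed{\ |x_\varepsilon-x_0|\le\tfrac12\varepsilon T+C\varepsilon^2\log^2\varepsilon .\ }$$

The point $x_\varepsilon$ is where a perfectly sharp pattern with the same integral of $u^2$ would end.

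A direct energy balance resolves the edge only to $O(\sqrt\varepsilon)$, because a displacement of that size costs as much as the interface itself. We avoid paying for the interface by translating it intact and inserting or deleting periods behind it. The proof occupies the rest of this section.

### 3.1. Preparations

Uniqueness in (M) implies $G_{r_M}(\xi)>0$ for $\xi\ne0$, since a constant lap can have any length. It also implies $\gamma'<0$ on $(0,T/2)$, since otherwise the lap would split into shorter laps of zero energy. Wirtinger's inequality gives $T>4$.

The extrema of $\gamma$ are nondegenerate. To see this, consider the first integral $H=\gamma'\gamma'''-\frac12\gamma''^2+\gamma'^2+G_{r_M}(\gamma)$. Stationarity under dilation gives $\int\gamma''^2=\int\gamma'^2$ over a period. Together with zero energy, this shows that $H$ has mean zero, so $H=0$. If $\gamma''$ vanished at an extremum, then so would $G_{r_M}(\gamma)$, and (2.1) would force $\gamma\equiv0$.

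Let $\Gamma\subset\mathbb R^4$ be the orbit of $\gamma$, and let $\Gamma_0$ be its point at $y=0$. Put
$$y=\frac{x-x_0}{\varepsilon},\qquad\rho(y)=r(x)-r_M,\qquad W=[-\varepsilon^{-2/3},\,4\Lambda\varepsilon^{-1/2}].$$
Fix $\Lambda\ge1$ so large that, by (2.5), the mean of $u^2$ is at least $m/2$ on every interval of length $\varepsilon^{-1/2}$ in $[\Lambda,4\Lambda]\varepsilon^{-1/2}$.

By Theorem 2.3(a), $|U|\le Ce^{-c\varepsilon^{-1/3}}$ for $-3\Delta/\varepsilon\le y\le-\varepsilon^{-2/3}/2$. Similarly, $|U|\le Ce^{-c/\varepsilon}$ for $-3\Delta/\varepsilon\le y\le-\Delta/(2\varepsilon)$. In energy comparisons we may therefore cut $u$ off so that it vanishes for $y\le-\Delta/\varepsilon$, and then translate its left part by up to $|W|$. This introduces an error $O(e^{-c/\varepsilon})$, which we absorb in the other errors.

Write $J(a,b)=\int_a^bL_{r_M}(u)$. This quantity is additive, and is nonnegative when $a$ and $b$ are critical points of $u$. Since $L_r=L_{r_M}-\frac12\rho u^2$ and $\int_W\rho_+\le C$, (2.2) gives
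$$J(a,b)\le C\ \text{ for }[a,b]\subset W,\qquad\int_{W\cap\{y<0\}}|\rho|u^2\le C. \tag{3.1}$$
By (2.4), gaps between critical points in $W$ are bounded by a constant $R$.

**Lemma 3.2.** *For each $\alpha>0$ there is $\sigma(\alpha)>0$ with the following property for small $\varepsilon$. If $a,b\in W$ are critical points with $b-a\ge1$ and $J(a,b)<\sigma(\alpha)$, then $\operatorname{dist}(U,\Gamma\cup\{0\})<\alpha$ on $[a,b]$.*

*Proof.* Otherwise there are counterexamples with $\varepsilon\to0$ and $J(a,b)\to0$. Shrinking $[a,b]$ around the offending point, we may assume $1\le b-a\le2R+2$. Since $\rho\to0$ uniformly on $W$, a subsequence converges in $C^3$ to a cell of zero energy that solves (2.1). This cell is either zero or contains a nonzero lap of zero energy. In the latter case, (M) and uniqueness for the ODE make it a translate of $\gamma$. Both cases give a contradiction. ∎

### 3.2. There is a single edge

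Fix a small $\eta_0<\eta$ such that the $\eta_0$-neighbourhoods of $0$ and $\Gamma$ are disjoint. We also require that, while $U$ stays within $\eta_0$ of $\Gamma$, the critical points of $u$ are nondegenerate and its decreasing laps lie in the range covered by (M).

Let $\alpha\ll\eta_0$, to be fixed below. Call a critical point $a\in W$ *marked* if $|U(a)-\Gamma_0|\le\alpha$. Choose $\alpha'<\alpha$ so that any interval of length $3T$ on which $U$ stays within $\alpha'$ of $\Gamma$ has a marked point in its interior.

Apart from bounded end pieces, divide $W$ at critical points into cells of length between 1 and $R+1$. By (3.1) and Lemma 3.2, $U$ lies within $\alpha'$ of $\Gamma\cup\{0\}$ on all but $C/\sigma(\alpha')$ of these cells. Consequently, on any interval $I\subset W$ with no marked point in its interior,
$$|U|<\alpha\text{ outside a set of measure }C_\alpha,\qquad\int_I\rho u^2\le C\alpha^2+C_\alpha\sqrt\varepsilon. \tag{3.2}$$
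By the choice of $\Lambda$, both $[\Lambda,2\Lambda]\varepsilon^{-1/2}$ and $[3\Lambda,4\Lambda]\varepsilon^{-1/2}$ therefore contain marked points.

**Between marked points.** Let $a<b$ be consecutive marked points. Delete $[a,b]$, translate the left part of $u$ to the right by $b-a$, and repair the $O(\alpha)$ mismatch on a unit interval. The translation does not increase the energy, because $\rho$ is increasing. Minimality and (3.2) give
$$J(a,b)\le\tfrac12\int_a^b\rho u^2+C\alpha\le C\alpha+C_\alpha\sqrt\varepsilon .$$
This is less than $\sigma(\eta_0)$ if $\alpha$, and then $\varepsilon$, is small. By Lemma 3.2 and continuity, $U$ stays within $\eta_0$ of $\Gamma$ from the first marked point $a_0$ to the last. The second bound in (3.1) now gives $a_0\ge-C\varepsilon^{-1/2}$, so $|a_0|\le C\varepsilon^{-1/2}$.

**Before the first marked point.** By (3.2) and Lemma 2.1(2), there is a critical point $z\in[a_0-C_\alpha-R,\,a_0)$ with $|U(z)|\le C\alpha$. Let $z'$ be a critical point within $R$ of the left end of $W$. For small $\alpha$, (2.2) and (3.2) give
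$$J(z',z)\le C\alpha^2+C_\alpha\sqrt\varepsilon<\sigma(\eta_0).$$
Hence $|U|<\eta_0$ on $[z',z]$. Now fix $\alpha$. As in Corollary 2.5, we obtain
$$|U(y)|\le Ce^{-c(a_0-y)},\qquad-\Delta/\varepsilon\le y\le a_0. \tag{3.3}$$

### 3.3. Convergence to the periodic pattern

Let $a_0<a_1<\dots<a_{2n}$ be successive maxima of $u$, and put
$$\omega=\varepsilon(|a_0|+n)\le C\sqrt\varepsilon,\qquad d_j=|U(a_j)-\Gamma_0|+\omega .$$
On this range $|\rho|\le C\omega$. Continuous dependence for the ODE gives
$$a_{j+1}-a_j=T+O(d_j),\qquad u(a_j+\cdot)=\gamma+O(d_j)\ \text{ on }[0,2T]. \tag{3.4}$$

Conversely, $f=u(a_j+\cdot)-\gamma$ solves $f''''+2f''+qf=\rho u$ with $q$ bounded. Interpolation gives $d_j\le C(\|f\|_{L^2(0,1)}+\omega)$. Applying (M) to the lap that follows $a_j$, we find
$$J(a_j,a_{j+1})\ge cd_j^2-C\omega^2. \tag{3.5}$$

For $i<j$ and an integer $k\ge1$, construct a competitor $w$ as follows.

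- Keep $u$ to the right of $a_j$.
- Place $k$ periods of $\gamma$ on $[a_j-kT,a_j]$.
- Translate $u|_{y\le a_i}$ so that it ends at $a_j-kT$.
- Match the values at the two junctions by adding to $\gamma$ bumps of size $O(d_i)$ and $O(d_j)$, with unit support and zero slope at the junctions.

The $k$ periods of $\gamma$ form a minimising cell of zero energy, so their first variation vanishes. The middle piece of $w$ therefore has $J_{r_M}=O(d_i^2+d_j^2)$. Minimality of $u$ gives
$$J(a_i,a_j)+\tfrac12\int\rho\,(w^2-u^2)\le C(d_i^2+d_j^2). \tag{3.6}$$

First take $k=j-i$, and write $\Sigma=\sum_{l=i}^jd_l$. By (3.4), the masses of corresponding periods of $u$ and $w$ differ by $O(\Sigma)$ in total, and all displacements are $O(\Sigma)$. By (3.3), the total mass to the left of $a_j$ is $O(n)$. Since $|\rho'|\le C\varepsilon$, the integral in (3.6) is $O(\omega\Sigma+\varepsilon n\Sigma)=O(\omega\Sigma)$. Combining (3.5), (3.6) and Young's inequality gives
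$$\sum_{l=i}^jd_l^2\le C(d_i^2+d_j^2)+C\omega^2(j-i).$$

For $S(t)=\sum_{|l-j|\le t}d_l^2$, this reads $S(t-1)\le(1-c)S(t)+C\omega^2t$. Iterate up to $t=\min(j,2n-j)$, using $S(t)\le C(t+1)$. We obtain
$$d_j\le C(e^{-cj}+\omega),\qquad0\le j\le n+2. \tag{3.7}$$
For small $\varepsilon$ these constants do not depend on $K$. Choose $K$ so that $e^{-cn}\le\varepsilon$. Then $d_n,d_{n+1},d_{n+2}\le C\omega$.

### 3.4. The position of the edge

Put $s_j=a_j-m^{-1}\int_{-\Delta/\varepsilon}^{a_j}u^2$. By (3.3), $s_0=a_0+O(1)$. By (3.4), $s_{j+1}-s_j=O(d_j)$. So (3.7) gives
$$s:=s_{n+2}=a_0+O(1),\qquad s_n=s+O(\omega). \tag{3.8}$$

Now use (3.6) with $i=n$, $j=n+2$ and $k=2\pm1$. Since $J(a_n,a_{n+2})\ge0$,
$$\int\rho\,(w^2-u^2)\le C\omega^2. \tag{3.9}$$

Write $\rho=\varepsilon r_x(x_0)y+\tilde\rho$, where $|\tilde\rho|\le C\varepsilon^2y^2$ and $|\tilde\rho'|\le C\varepsilon^2|y|$. In passing from $u$ to $w$, a mass $O(n)$ moves a bounded distance and a bounded mass is added or removed. By (3.3), all this occurs at $|y|=O(\omega/\varepsilon)$, apart from an exponential tail. Hence $\tilde\rho$ contributes $O(\omega^2)$ to (3.9).

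It remains to evaluate the linear part. Let $b=a_{n+2}$, and let $M=m(b-s)$ be the mass to the left of $b$. A period of $\gamma$ between two maxima has mass $mT$, centred at its midpoint.

**Case $k=3$.** Up to errors $O(\omega)$ in positions and profiles, the mass $M$ moves left by $T$, and a period is added on $[b-T,b]$. Thus
$$\int y(w^2-u^2)=-TM+mT\big(b-\tfrac T2\big)+O(\omega^2/\varepsilon)=mT\big(s-\tfrac T2\big)+O(\omega^2/\varepsilon).$$

**Case $k=1$.** The period on $[b-T,b]$ is removed, and the remaining mass moves right by $T$. Thus
$$\int y(w^2-u^2)=T(M-mT)-mT\big(b-\tfrac T2\big)+O(\omega^2/\varepsilon)=mT\big(-s-\tfrac T2\big)+O(\omega^2/\varepsilon).$$

Substituting both into (3.9) gives
$$|s|\le\tfrac T2+C\omega^2/\varepsilon. \tag{3.10}$$
Since $\omega^2\le C\varepsilon$, (3.8) and (3.10) imply $a_0=O(1)$. This improves the bound on $\omega$ to $\omega\le C\varepsilon|\log\varepsilon|$.

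Set $X_j=x_0+\varepsilon a_j$, so that $x_\varepsilon=x_0+\varepsilon s_n$. Part (1) of Theorem 3.1 is (3.3). Part (2) follows from (3.4) and (3.7). Part (3) follows from (3.8) and (3.10). ∎

## 4. Local criticality and the Maxwell level

Write $N(u)=n_2u^2+n_3u^3+O(u^4)$. The Turing bifurcation at $r=0$ is subcritical if $n_3+\frac{38}{27}n_2^2>0$, and supercritical if this quantity is negative. Below, $\langle\cdot\rangle$ denotes the mean over a cell.

**Subcriticality implies $r_M<0$.** For $v=A\cos y+A^2n_2(\frac12+\frac1{18}\cos2y)$ on $[0,\pi]$,
$$\langle L_0(v)\rangle=-\tfrac3{32}\big(n_3+\tfrac{38}{27}n_2^2\big)A^4+O(A^5).$$
This is negative for small $A$ in the subcritical case. By Corollary 2.5, every subcritical nonlinearity therefore gives an abrupt edge. This answers the question of [11] for ground states.

**Nonpositive $F$ implies $r_M=0$.** This is immediate from the definition, and covers $N=-u^3$ and $N=-u^3-u^5$. For $N=-u^3$ we have $e(s)\ge-s^2/4$. Where $r\le1$, Theorem 2.3(b) with $h=\max(r,\varepsilon^{1/4})$ bounds the local mean square by $C(r_++\varepsilon^{1/4})$. The pattern fades out gradually in this case.

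**Supercriticality does not imply $r_M=0$.** The nonlinearity $N=-u^3+3u^5-u^7$ is supercritical, but $\langle F(\cos y)\rangle=29/1024$. Hence $r_M\le-29/256$, and ground states are patterned in linearly stable regions.

For the quadratic–cubic family, however, the local criterion is globally exact.

**Theorem 4.1.** *For $N=bu^2-u^3$, we have $r_M=0$ if and only if $b^2\le27/38$. Equivalently, every cell satisfies*
$$\langle v^3\rangle^2\le\tfrac{19}3\,\big\langle(v+v'')^2\big\rangle\,\langle v^4\rangle, \tag{4.1}$$
*and the constant $19/3$ is sharp.*

Thus the prediction of confinement to $\{r>0\}$ holds for ground states exactly when $b^2\le27/38$. The proof is in Appendix B.

**Theorem 4.2.** *For $N=\nu u^3-u^5$ with $0<\nu\le2$, condition (M) holds, and*
$$-\tfrac3{16}\nu^2\le r_M\le-\tfrac{27}{160}\nu^2,\qquad 2\pi\le T\le 2\pi/\sqrt{0.9}.$$

So Theorem 3.1 is unconditional for this family, and gives $|x_\varepsilon-x_0|\le3.32\,\varepsilon$ for small $\varepsilon$. This includes $N=2u^3-u^5$, the main subcritical example of [11]. The proof is in Appendix A.

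## 5. Discussion

We asked whether a local theory determines where a pattern forms. For ground states it does, provided that the threshold is taken to be $r_M$ rather than the Turing value $0$. The two agree throughout the supercritical quadratic–cubic range, but not for all supercritical nonlinearities. When $r_M<0$ the edge is abrupt, and under (M) the Maxwell rule is accurate to half a wavelength.

Time integration from random data need not reach a ground state. Our results show that an edge which stays a fixed distance from the Maxwell point as $\varepsilon\to0$ cannot belong to one. Pinning [16] is therefore a natural candidate for the discrepancies reported in [11]. We have not proved this, and our constants are not explicit enough to assess individual simulations.

Two further questions remain. We have not verified (M) for subcritical quadratic–cubic nonlinearities, where the edge is so far located only by Corollary 2.5. We have also not resolved the inner layer when $r_M=0$, where the second-order analysis of [5] suggests a Painlevé II envelope.

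## Appendix A. Proof of Theorem 4.2

In both appendices, a cell of length $\ell$ is parametrised by $\theta=\pi y/\ell\in[0,\pi]$. We write $z=(\pi/\ell)^2$, $D=1+z\partial_\theta^2$ and $\|f\|^2=\langle f^2\rangle$. The mode $\cos n\theta$ has eigenvalue $\lambda_n=(1-n^2z)^2$ under $D^2$.

Put $v=(3\nu/4)^{1/2}V$, $\tau=16/(3\nu^2)\ge4/3$ and $\beta=-\tau r_M$. The mean energy at $r_M$ is a positive multiple of
$$\tau\|DV\|^2-(1-\beta)\|V\|^2+\langle V^2(1-V^2)^2\rangle. \tag{A.1}$$
This is nonnegative when $\beta=1$, so $\beta\le1$. Testing with $V=\sqrt{6/5}\cos\theta$ and $z=1$ gives $\beta\ge0.9$. These are the stated bounds on $r_M$.

By Lemma 2.4 there is a nonzero decreasing lap $V$ on which (A.1) vanishes. Any such lap satisfies
$$\tau D^2V=V(4V^2-3V^4-\beta),\qquad4V^2-3V^4-\beta\le\tfrac{13}{30}. \tag{A.2}$$

**Symmetry.** Since $\tau>13/30$, averaging (A.2) shows that $V$ changes sign. Cut the lap at a zero and extend each part by odd reflection. This produces two cells whose energies sum to zero, so both are minimisers and solve (2.1). By uniqueness for the ODE, $V$ is odd about its zero. It is also monotone and even about its ends, so the zero is the midpoint. Hence
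$$V=\sqrt p\,w,\qquad w=\cos\theta+\phi,\qquad\phi=\sum_{n=3,5,\dots}\phi_n\cos n\theta,\qquad p>0 .$$

**A priori bounds.** Test (A.2) with $\cos\theta$. Since $V\cos\theta\ge0$, we get $(1-z)^2\le13/40$. Thus $z>0.42$ and $\lambda_n>7$ for $n\ge3$.

Let $Y=\|D\phi\|$. The vanishing of (A.1) gives $Y^2\le\frac3{40}(\frac12+Y^2/7)$, so $Y^2<0.038$. Stationarity in $z$ gives
$$\tfrac12(1-z)=\langle D\phi\;\phi_{\theta\theta}\rangle\in\Big[0,\frac{9Y^2}{9z-1}\Big].$$
Therefore $z\le1$ and $(1-z)(9z-1)<0.684$. This concave function is at least $0.71$ on $[0.42,0.9]$, so $z>0.9$. That proves the bounds on $T$. It also gives $\|\phi_{\theta\theta}\|\le9Y/7.1<1/4$.

Write $M_j=\langle w^j\rangle$. Whenever $\|\phi_{\theta\theta}\|\le1/4$, Cauchy–Schwarz and convexity give
$$|\phi|\le\Big(\tfrac18\big(\tfrac{\pi^4}{96}-1\big)\Big)^{1/2}<0.043,\qquad M_2\le\tfrac12+\tfrac1{1296},\qquad M_4\ge\tfrac38+\tfrac12\phi_3>0.3553 .$$
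Dividing (A.1) by $p$ gives the nonnegative function
$$\Psi(z,p,\phi)=\tau\|Dw\|^2+\beta M_2-2pM_4+p^2M_6 .$$
At a zero of $\Psi$, stationarity in $p$ gives $p=M_4/M_6\le M_2/M_4<1.41$. Every zero-energy decreasing lap therefore lies in the convex set
$$\mathcal B=\{0.9\le z\le1,\ \ 0\le p\le1.41,\ \ \|\phi_{\theta\theta}\|\le\tfrac14\}.$$
On $\mathcal B$ we have $0\le pw^2\le1.54$.

**Strict convexity.** Take the second derivative of $\Psi$ at a point of $\mathcal B$ in a direction $(\zeta,q,\psi)$. The first term contributes
$$2\tau\Big[\|D\psi\|^2+4\zeta\langle D\psi\;\phi_{\theta\theta}\rangle+\zeta^2\big(\tfrac12+\|\phi_{\theta\theta}\|^2\big)\Big]\ge\tfrac{10}9\tau\|D\psi\|^2\ge74\|\psi\|^2 .$$
Here we minimised over $\zeta$ and used $\lambda_n\ge7.1^2$. The remaining terms contribute
$$2\beta\|\psi\|^2+\langle(30p^2w^4-24pw^2)\psi^2\rangle+2q^2M_6+2q\langle w^3(12pw^2-8)\psi\rangle .$$
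Since $30t^2-24t\ge-4.8$ and $|12pw^2-8|\le10.5$, this is at least
$$-\big(4.8+\tfrac12\,10.5^2\big)\|\psi\|^2\ge-60\|\psi\|^2 .$$
The margin between 74 and 60 lets us retain a small part of each of $\zeta^2$, $q^2$ and $\|D\psi\|^2$. Thus the Hessian is coercive in $\mathbb R^2\times H^2$ on $\mathcal B$. Consequently $\Psi$ has exactly one zero in $\mathcal B$, and grows quadratically near it. This proves the uniqueness in (M).

Finally, a lap $v$ close to $\gamma$ has a single zero. Odd reflection of its two parts gives symmetric laps $v_1,v_2$ that are $H^2$-close to $\gamma$, with $J_{r_M}(v)=\frac12(J_{r_M}(v_1)+J_{r_M}(v_2))$. Quadratic growth of $\Psi$ bounds the squared deviations of both their lengths and their profiles by $CJ_{r_M}(v)$. These deviations control $\|v-\gamma\|^2_{L^2}$, which completes (M). ∎

## Appendix B. Proof of Theorem 4.1

Section 4 gives $r_M<0$ for $b^2>27/38$, and $r_M=0$ for $b=0$. Otherwise, the scaling $u=3v/b$ makes the mean energy at $s=0$ a positive multiple of
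$$\mathcal E=\tfrac12\|Dv\|^2-\langle v^3\rangle+g\langle v^4\rangle,\qquad g=\frac9{4b^2}.$$
It suffices to prove $\mathcal E\ge0$ for $g=19/6$. Optimising over multiples of $v$ shows that this is equivalent to (4.1).

Suppose instead that $r_M<0$ for $g=19/6$. Lemma 2.4 gives a lap with
$$\mathcal E=\tfrac12r_M\|v\|^2<0,\qquad D^2v=r_Mv+3v^2-4gv^3 .$$
Since $v^3-gv^4\le\frac3{38}v^2$, this lap is nonconstant.

**The wavelength.** Differentiate the equation and test with $\sin\theta$. Because $v_\theta$ has one sign,
$$\lambda_1\le r_M+\max(6v-12gv^2)<\tfrac9{38}<\tfrac14 .$$
Thus $z>1/2$, and $\lambda_n\ge1$ for $n\ne1$. Since $\mathcal E<0$, we must then have $\lambda_1<3/19$. Hence $\delta=1-z$ satisfies $|\delta|<0.4$.

**The mean.** Let $a=\langle v\rangle$. The zero-energy and stationarity conditions for multiples of $v$ give $\langle v^3\rangle=2g\langle v^4\rangle$. Hölder's inequality then yields $|a|\le1/(2g)$ and $\langle v^3\rangle\le\|v\|^2/(2g)$. Averaging the equation gives
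$$(1-r_M)a=3\|v\|^2-4g\langle v^3\rangle>0 .$$
Therefore $\mu=1-4ga$ lies in $[-1,1]$.

**Decomposition.** Write $v=a+p+q$, where $p$ contains the odd harmonics and $q$ the nonzero even harmonics. Put $S=\langle p^2\rangle$ and $\mathcal V=\|p^2-S\|^2$. Terms that are odd in $p$ have mean zero. Discarding $6g\langle p^2q^2\rangle\ge0$, we obtain
$$\mathcal E\ge\tfrac12\|Dp\|^2+g\mathcal V+\mathcal E_1+\mathcal E_2,$$
where
$$\mathcal E_1=-\tfrac43S^2+\tfrac12(a-3S)^2-a^2(a-3S)+ga^4+16Sa^2,$$
$$\mathcal E_2=\tfrac12\|Dq\|^2-\tfrac9{76}(1-\mu^2)\|q\|^2-3\mu\langle p^2q\rangle-\mu\langle q^3\rangle+g\langle q^4\rangle .$$

Completing a square and then minimising over $a$ gives
$$\mathcal E_1\ge-\tfrac43S^2+\tfrac8{19}(a-3S)^2+16Sa^2\ge-\tfrac43S^2+\frac{144S^3}{1+38S}.$$

For $\mathcal E_2$, write $q=q_2+q_4$, where $q_4$ contains the harmonics divisible by 4. Then
$$|\langle q^3\rangle|=|\langle q_4(3q_2^2+q_4^2)\rangle|\le3\|q_4\|\langle q^4\rangle^{1/2}.$$
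So the last two terms of $\mathcal E_2$ are together at least $-\frac{27}{38}\|q_4\|^2$. Since $\lambda_4-\lambda_2\ge72$, the first term absorbs this loss and still leaves $\frac12\lambda_2\|q\|^2$. Using $\lambda_2>9/38$ and $\mu^2\le1$,
$$\mathcal E_2\ge\tfrac12\lambda_2\mu^2\|q\|^2-3|\mu|\,\mathcal V^{1/2}\|q\|\ge-\frac{9\mathcal V}{2\lambda_2}.$$

Now $\lambda_2=(3-4\delta)^2$. By convexity, $9/(2\lambda_2)\le\frac12+\frac92|\delta|$ for $|\delta|\le0.4$. Hence
$$\mathcal E\ge\tfrac12\|Dp\|^2+\big(\tfrac83-\tfrac92|\delta|\big)\mathcal V-\tfrac43S^2+\frac{144S^3}{1+38S}, \tag{B.1}$$
and the coefficient of $\mathcal V$ is positive.

**Case $S\ge1/70$.** The last two terms of (B.1) have nonnegative sum, so $\mathcal E\ge0$.

**Case $S<1/70$.** The last term of (B.1) is at least $93S^3$. Let $\xi^2S$, with $0\le\xi\le1$, be the part of $S$ carried by harmonics $n\ge3$. Since $\lambda_3\ge4.4^2$,
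$$\|Dp\|^2\ge S(\delta^2+19\xi^2).$$
Separating the first harmonic of $p$ from the rest gives
$$\langle p^2\cos2\theta\rangle\ge\tfrac12S(1-\xi^2)-\xi S-\xi^2S\ge\tfrac12S(1-5\xi).$$
Thus $\mathcal V\ge2\langle p^2\cos2\theta\rangle^2\ge\frac12S^2(1-10\xi)$. Substituting into (B.1),
$$\mathcal E\ge\big(\tfrac12S\delta^2-\tfrac94S^2|\delta|\big)+\big(\tfrac{19}2S\xi^2-\tfrac{40}3S^2\xi\big)+93S^3\ge(93-2.6-4.7)S^3\ge0 .$$

Both cases contradict $\mathcal E<0$. ∎
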